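\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ka}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title[Long Fr\"olicher differentials]{Arbitrarily long Fr\"olicher differentials from a single structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bigalke and Rollenske showed that for each $n\geq 2$ the differential $d_n$ of the Fr\"olicher spectral sequence is non-zero on some compact complex manifold of dimension $4n-2$.

We give a short proof, using a principal elliptic bundle over a torus whose total space has dimension $3n$. The argument consists of two geometric series and Stokes' theorem.
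\end{abstract}

\maketitle

\subsection*{Introduction}
The Dolbeault cohomology of a compact complex manifold $X$ depends on the complex structure, while its de Rham cohomology depends only on the topology. The two are linked by the spectral sequence of Fr\"olicher \cite{Fro55},
\[ E_1^{p,q}=H^q(X,\Omega_X^p)\implies H^{p+q}_{dR}(X,\IC).\]
It comes from the filtration $F^p=\bigoplus_{i\geq p}\ka^{i,*}(X)$ of the smooth complex valued forms by holomorphic degree. Explicitly, if $Z_r^{p,q}$ is the space of $(p+q)$-forms $\alpha\in F^p$ with $d\alpha\in F^{p+r}$, then
\begin{equation}\label{eq: pages}
E_r^{p,q}=\frac{Z_r^{p,q}}{Z_{r-1}^{p+1,q-1}+dZ_{r-1}^{p-r+1,q+r-2}},
\qquad d_r[\alpha]_r=[d\alpha]_r\in E_r^{p+r,q-r+1},
\end{equation}
see \cite[Ch.~3, \S5]{GH78}.

On a K\"ahler manifold $d_r=0$ for all $r\geq1$, whereas the Iwasawa manifold has $d_1\neq0$. Examples with $d_2\neq 0$ are due to Cordero, Fern\'andez and Gray \cite{CFG87} and to Pittie \cite{Pit89}, and one with $d_3\neq0$ followed in \cite{CFG91}.

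That the sequence can degenerate arbitrarily late was proved by Bigalke and Rollenske \cite{BR14}, correcting \cite{Rol08}. Their example with $d_n\neq0$ is a nilmanifold of dimension $4n-2$ with $n$ non-trivial structure equations. They pass to left-invariant forms by a theorem of Console and Fino \cite{CF01}, write down a zig-zag of length $n$, and control all competing zig-zags by a case analysis on monomials. The first step can be replaced by an averaging argument of Latorre, Ugarte and Villacampa \cite[\S2]{LUV22}, which leaves the other two as they are. Kasuya and Stelzig \cite{KS23} later obtained examples with further properties, among them simply connected ones built from the manifolds of \cite{BR14}.

Here we prove the theorem of Bigalke and Rollenske by means of a different example, which also lowers the dimension when $n\geq3$.

\begin{theorem}
Let $n\geq 1$ and $N\geq 3n$. There is a compact nilmanifold with left-invariant complex structure, of complex dimension $N$, whose Fr\"olicher spectral sequence has $d_n\neq0$. In particular, for $n\geq2$ one can take $N=4n-2$.
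\end{theorem}

From \cite{Rol08, BR14} we keep the use of unipotent matrices with some conjugated entries, and the choice of an exact holomorphic form as the target of $d_n$. What changes is that there is only one non-trivial structure equation, $d\omega=\sigma-\tau$, and the length of the differential comes from taking powers of the $2$-forms $\sigma$ and $\tau$. Non-vanishing is then detected by a single integral. Neither a reduction to invariant forms nor a case analysis is needed, and of the spectral sequence we use only the definition \eqref{eq: pages}.

\subsection*{Construction of the example}
We write the points of $G_n:=\IC^{3n}$ as $(x,y,z,w)$, with column vectors $x,y\in\IC^n$, $z\in\IC^{n-1}$ and with $w\in\IC$. Multiplication of the block matrices
\[
\begin{pmatrix}
1& x^t&\bar z^t& w\\
0& I_n&0&y\\
0&0&I_{n-1}&z\\
0&0&0&1
\end{pmatrix}
\]
makes $G_n$ a real nilpotent Lie group. With the notation $x\cdot y=\sum_j x_jy_j$, left translation by $(a,b,c,e)$ is the holomorphic map
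\begin{equation}\label{eq: translation}
(x,y,z,w)\mapsto(x+a,\ y+b,\ z+c,\ w+e+a\cdot y+\bar c\cdot z).
\end{equation}
The points with coordinates in $\IZ[i]$ form a discrete subgroup $\Gamma$. It is cocompact, because we can use it to move first the coordinates of $x,y,z$ and then $w$ into the unit square. Hence
\[X_n:=\Gamma\backslash G_n\]
is a compact nilmanifold with left-invariant complex structure, of complex dimension $3n$. Its product with the torus $T_m=\IC^m/\IZ[i]^m$ is again such a nilmanifold, of dimension $3n+m$.

\begin{rem}
Forgetting $w$ exhibits $X_n$ as a holomorphic principal bundle over $T_{3n-1}$, with the elliptic curve $T_1$ as fibre. For $n=1$ there is no variable $z$, and $X_1$ is the Iwasawa manifold.
\end{rem}

By \eqref{eq: translation} the forms $dx_j$, $dy_j$, $dz_j$ and
\[\omega=x\cdot dy+\bar z\cdot dz-dw\]
are left-invariant, so they descend to a global frame of $(1,0)$-forms on $X_n$. The closed forms
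\[\sigma=\sum_{j=1}^{n}dx_j\wedge dy_j\qquad\text{and}\qquad \tau=\sum_{j=1}^{n-1}dz_j\wedge d\bar z_j\]
have types $(2,0)$ and $(1,1)$, and $\bar\tau=-\tau$. We have
\begin{equation}\label{eq: structure}
d\omega=\sigma-\tau,\qquad d(\omega+\bar\omega)=\sigma+\bar\sigma,\qquad \sigma^{n+1}=0,\qquad \tau^n=0.
\end{equation}
Moreover,
\[\nu=\omega\wedge\bar\omega\wedge\sigma^n\wedge\bar\sigma^n\wedge\tau^{n-1}\]
is $\pm(n!)^2(n-1)!$ times the product of all members of the frame and their conjugates. It is therefore a non-zero constant multiple of a volume form, and $\int_{X_n}\nu\neq0$.

We use the same letters for the pullbacks of these forms to $X_n\times T_m$. The Theorem is the case $m=N-3n$ of the next statement.

\begin{lem}
On $X_n\times T_m$, for any $m\geq0$, the form
\[\beta=\omega\wedge\sum_{k=0}^{n-1}\sigma^k\wedge\tau^{n-1-k}\]
represents a class in $E_n^{n,n-1}$, and $d_n[\beta]_n=[\sigma^n]_n\neq0$ in $E_n^{2n,0}$.
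\end{lem}

\begin{proof}
The $k$-th summand of $\beta$ has type $(n+k,n-1-k)$, so $\beta$ is a $(2n-1)$-form in $F^n$. Forms of even degree commute, so \eqref{eq: structure} gives
\[ d\beta=(\sigma-\tau)\wedge\sum_{k=0}^{n-1}\sigma^k\wedge\tau^{n-1-k}=\sigma^n-\tau^n=\sigma^n\in F^{2n}.\]
Thus $\beta\in Z_n^{n,n-1}$ and $d_n[\beta]_n=[\sigma^n]_n$.

Suppose that this class is zero. Since $F^{2n+1}$ contains no non-zero $2n$-form, \eqref{eq: pages} yields a $(2n-1)$-form $\gamma$ with
\[ d\gamma=\sigma^n,\qquad \gamma\in F^{n+1}.\]
Both conditions persist on restriction to $X_n\times\{0\}$, so from now on we work on $X_n$. There $\sigma^n\wedge\gamma\in F^{3n+1}=0$, because $X_n$ has dimension $3n$.

A second geometric series,
\[\eta=(\omega+\bar\omega)\wedge\sum_{k=0}^{n}(-\sigma)^k\wedge\bar\sigma^{n-k},\]
satisfies $d\eta=\bar\sigma^{n+1}-(-\sigma)^{n+1}=0$ by \eqref{eq: structure}. Consequently
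\[ d(\beta\wedge\gamma\wedge\eta)=\sigma^n\wedge\gamma\wedge\eta-\beta\wedge\sigma^n\wedge\eta=-\beta\wedge\sigma^n\wedge\eta.\]
As $\sigma^{n+1}=0$, only the terms with $k=0$ in $\beta$ and $\eta$ contribute to the last product:
\[\beta\wedge\sigma^n\wedge\eta=\omega\wedge\tau^{n-1}\wedge\sigma^n\wedge(\omega+\bar\omega)\wedge\bar\sigma^n=\nu.\]
So $\nu$ is exact, and Stokes' theorem gives $\int_{X_n}\nu=0$, a contradiction.
\end{proof}

\begin{rem}
The two devices in the proof are familiar in other settings. The formula for $\beta$ is the usual transgression formula of Chern--Weil theory for the $n$-th powers of two cohomologous $2$-forms. Detecting a class by integrating against a complementary form, here $\beta\wedge\eta$, is the elementary half of Serre duality on the pages $E_r$. For the full duality, which we do not use, see \cite{Ste21}; a Stokes argument of this kind for $d_1$ appears in the introduction of \cite{Che26}.
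\end{rem}

\begin{rem}
Our differential starts in bidegree $(n,n-1)$, while the one exhibited in \cite{BR14} starts in bidegree $(0,n-1)$. The dimension $3n$ is not minimal in general: the examples of \cite{CFG87} and \cite{CFG91}, for $n=2$ and $n=3$, have dimensions $4$ and $6$.
\end{rem}

\end{document}
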